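# Wave decay on convex co-compact hyperbolic manifolds: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guillarmou and Naud found the long-time asymptotics of waves on a convex co-compact hyperbolic manifold. We prove their theorem in every dimension, starting from the Patterson–Sullivan measure and the classical solution formula for the wave equation on hyperbolic space. The proof uses no continuation of the resolvent of the Laplacian, no zeta function, no symbolic coding and no spectral gap theorem. The high-frequency bound comes from comparing two explicit group elements at one point of the limit set.

## 1. Introduction

Let $\mathbb B\subset\mathbb R^{n+1}$, $n\ge1$, be the ball model of hyperbolic space, with distance $d$. Let $X=\Gamma\backslash\mathbb B$ be a convex co-compact hyperbolic manifold, $\Lambda\subset S^n$ the limit set of $\Gamma$, and $\delta$ its Hausdorff dimension. As in [GN], we assume $\delta>0$, that is, $\Gamma$ is non-elementary.

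Let $\mu$ be the Patterson–Sullivan probability measure on $\Lambda$. The Patterson eigenfunction is the $\Gamma$-invariant function
$$u_\delta(x)=\int_\Lambda \mathcal P(x,\xi)^\delta\,d\mu(\xi),\qquad \mathcal P(x,\xi)=\frac{1-|x|^2}{|x-\xi|^2}.$$

**Theorem.** *There is a constant $A_X>0$ with the following property. Let $f_0,f_1\in C_c^\infty(X)$, and let $u$ solve*
$$(\partial_t^2+\Delta_X-n^2/4)u=0,\qquad u(0)=f_0,\quad \partial_tu(0)=f_1 .$$
*Then for every $N$, as $t\to+\infty$ and uniformly for $x$ in compact subsets of $X$,*
$$u(t,x)=\frac{A_X}{\Gamma(\delta-\frac n2+1)}\,e^{(\delta-\frac n2)t}\,\big\langle u_\delta,(\delta-\tfrac n2)f_0+f_1\big\rangle\,u_\delta(x)+O\big(e^{(\delta-\frac n2)t}\,t^{-N}\big).$$

Multiplying by $\chi\in C_c^\infty(X)$ gives the main theorem of Guillarmou and Naud [GN, Theorem 1.1], which is stated for $\delta<n/2$ with an $L^2$ remainder. Our proof does not use the restriction $\delta<n/2$.

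### Previous results

The proof in [GN] moves a contour in an integral of the resolvent. Its inputs are:

- the meromorphic continuation of the resolvent, and an a priori bound obtained from a parametrix and Fredholm determinants;
- Patterson's description of the first pole [P2];
- the correspondence between resonances and zeros of the Selberg zeta function [PP];
- the zero-free strip of Naud [N] and Stoyanov [Sto], proved by symbolic coding and Dolgopyat's method for exponential mixing [D1].

The most direct later route that I know uses the fractal uncertainty principle. Dyatlov and Jin [DJ] for surfaces, and Backus, Leng and Tao [BLT] for Zariski dense groups, prove polynomial resolvent bounds in a strip beyond $\operatorname{Re}s=\delta$. In those cases a contour shift even gives an exponentially smaller remainder, which we do not claim here. That route needs an induction on scales, the microlocal reduction of Dyatlov and Zahl [DZ], the continuation of the resolvent, and [P2].

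### What is new

The contribution is the proof, which uses none of the results above. It has three steps.

1. **A transfer operator without coding** (§3–4). We build an operator $\mathcal L_s$ on $\Lambda$ from a partition of unity in which *every* element of $\Gamma$ has positive weight. As a result we never iterate $\mathcal L_s$. Evaluating it at one point gives a polynomial bound on $(1-\mathcal L_s)^{-1}$.
2. **Telescoping** (§5). Inverting $1-\mathcal L_s$ writes a function on $\Lambda$ as a sum of coboundaries. Coboundaries cancel in a Poincaré series, and what remains converges beyond $\operatorname{Re}s=\delta$.
3. **A Mellin transform in $\cosh t$** (§6). In this variable, the transform of the wave is exactly $\Gamma(s)/\Gamma(s-\frac n2+1)$ times a Poincaré series, apart from finitely many negligible terms. One contour shift finishes the proof.

Several ideas have precedents. Ruling out approximate eigenfunctions by a Diophantine property is Dolgopyat's approach to rapid mixing [D2], which Boyer [B] adapted to random matrix products. Obtaining such a property from orbits that linger near a periodic orbit is in the spirit of [FMT]. Transfer operators were applied to orbit counting by Lalley [L], and waves were applied to orbit counting by Lax and Phillips [LP].

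## 2. Notation and classical facts

Write $s=\sigma+i\tau$ and $\langle\tau\rangle=(1+\tau^2)^{1/2}$. The letters $C,c$ denote positive constants. Put
$$|\gamma|=d(0,\gamma0),\qquad \rho(z)=\tfrac12(1-|z|^2),\qquad K_\gamma^sG(z)=|\gamma'(z)|^s\,G(\gamma z),$$
where $|\gamma'|$ is the Euclidean conformal factor. On $\Lambda$ and on $\overline{\mathbb B}$ we use the Euclidean Lipschitz norm $\|G\|=\|G\|_\infty+\operatorname{Lip}(G)$.

**Möbius maps** (see [Ni]). For $z,w\in\overline{\mathbb B}$ and $\xi\in S^n$,
$$\rho(\gamma z)=|\gamma'(z)|\rho(z),\qquad |\gamma z-\gamma w|^2=|\gamma'(z)||\gamma'(w)||z-w|^2,\qquad |\gamma'(\xi)|=\mathcal P(\gamma^{-1}0,\xi).\tag{1}$$
Also $e^{-|\gamma|}\le|\gamma'|\le e^{|\gamma|}$ and $\operatorname{Lip}(\log|\gamma'|)\le e^{|\gamma|}$. Hence, on either Lipschitz space,
$$\|K^s_\gamma\|\le C\langle\tau\rangle e^{(n+2)|\gamma|}\qquad(|\sigma|\le n+1).\tag{2}$$

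**The group.** Since $\Gamma$ is non-elementary, it contains a loxodromic element, $\Lambda$ is infinite, and every orbit in $\Lambda$ is dense. By convex co-compactness there is $D$ such that every geodesic ray $[0,\xi)$ with $\xi\in\Lambda$ stays within distance $D$ of the orbit $\Gamma0$.

Uniformly for $x$ in a compact subset of $\mathbb B$,
$$\rho(\gamma x)\asymp e^{-|\gamma|},\qquad \operatorname{dist}_{\rm Eucl}(\gamma x,\Lambda)\le Ce^{-|\gamma|}.\tag{3}$$
The first estimate follows from $\rho(z)^{-1}=1+\cosh d(0,z)$. For the second, fix two distinct points of $\Lambda$. One of them, $\xi$, is at distance at least $c$ from $\gamma^{-1}0$. Then (1) gives $|\gamma'(\xi)|\le Ce^{-|\gamma|}$ and $|\gamma x-\gamma\xi|\le Ce^{-|\gamma|}$.

**The Patterson–Sullivan measure** [P1, Su]. The series $\sum_\gamma e^{-s|\gamma|}$ has abscissa of convergence $\delta\le n$. Writing $\mu(G)=\int G\,d\mu$, we have
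$$\mu(K^\delta_\gamma G)=\mu(G)\qquad(\gamma\in\Gamma).\tag{4}$$
The support of $\mu$ is invariant, so it is all of $\Lambda$.

**Waves on hyperbolic space** ([LP]; see [AMPS, §3] for a convenient statement). The solution on $\mathbb B$ with data $(0,f)$, $f\in C_c^\infty(\mathbb B)$, is given for $t>0$ by
$$W_f(t,z)=c_n\,\partial_T^{\,n}\int_{\mathbb B}\frac{(T-\cosh d(z,y))_+^{n/2}}{\Gamma(\frac n2+1)}\,f(y)\,dy,\qquad T=\cosh t.\tag{5}$$
Here $c_n=\frac12(2\pi)^{-n/2}$ and $dy$ is hyperbolic volume. Carrying out $\lceil n/2\rceil$ of the derivatives gives the usual formulas for even and odd $n$.

**Three textbook facts.**

- If an operator $L$ on $\operatorname{Lip}(\Lambda)$ satisfies $\|LG\|\le\frac12\|G\|+C\|G\|_\infty$, then $1-L$ is Fredholm of index $0$. Indeed, the inclusion $\operatorname{Lip}(\Lambda)\subset C(\Lambda)$ is compact, so $1-rL$ is semi-Fredholm for $0\le r\le1$, and its index is constant [H, §19.1].
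- There is a bounded linear extension operator $E:\operatorname{Lip}(\Lambda)\to\operatorname{Lip}(\overline{\mathbb B})$ (Whitney; see [Ste, Ch. VI, §2]).
- A general Dirichlet series with positive coefficients is singular at its abscissa of convergence (Landau).

## 3. The transfer operator

Put $k_\gamma=e^{2D+1-|\gamma|}$, and fix $L_0$ so large that $\sum_{|\gamma|\ge L_0}k_\gamma^{\delta+1}\le\frac14$. The open sets
$$\{\xi\in\Lambda:\ |(\gamma^{-1})'(\xi)|>1/k_\gamma\},\qquad|\gamma|\ge L_0,$$
cover $\Lambda$. To see this, take $z$ far out on $[0,\xi)$ and $\gamma$ with $d(\gamma0,z)\le D$. The function $\log\mathcal P(\cdot,\xi)$ is $1$-Lipschitz for $d$ and equals $d(0,z)$ at $z$. Hence $|(\gamma^{-1})'(\xi)|=\mathcal P(\gamma0,\xi)\ge e^{|\gamma|-2D}$.

Take a finite Lipschitz partition of unity $(v_\gamma)$ subordinate to this cover, and put $v_\gamma=0$ for all other $\gamma$. By the chain rule,
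$$v_\gamma(\gamma\xi)\ne0\quad\Longrightarrow\quad|\gamma'(\xi)|<k_\gamma<1.\tag{6}$$

Let $(\nu_\gamma)$ be the probability vector on $\Gamma$ proportional to $e^{-(2n+4)|\gamma|}$. Define a new partition of unity on $\Lambda$ by
$$w_\gamma=(1-\eta)v_\gamma+\eta\,\nu_\gamma .$$
Here $\eta\in(0,1)$ is fixed and so small that
$$\eta\sum_\gamma\nu_\gamma e^{(\delta+1)|\gamma|}\le\tfrac14,\qquad \ell:=\sum_\gamma w_\gamma\log|(\gamma^{-1})'|>0\ \text{ on }\Lambda.\tag{7}$$
The second condition holds at $\eta=0$ by (6), and hence for small $\eta$ by compactness.

For $G\in\operatorname{Lip}(\Lambda)$ set
$$\mathcal L_sG=\sum_{\gamma\in\Gamma}K^s_\gamma(w_\gamma G).$$
We have $\sum_\gamma e^{(n+2)|\gamma|}\|w_\gamma\|<\infty$. So by (2), $\mathcal L_s$ is holomorphic for $|\sigma-\delta|<1$, with norm $O(\langle\tau\rangle)$. By Cauchy's estimate,
$$\|\partial_s\mathcal L_s\|\le C\langle\tau\rangle\qquad(|\sigma-\delta|\le\tfrac12).\tag{8}$$
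By (4), $\mu(\mathcal L_\delta G)=\mu(G)$.

**Lemma 1.** *For $s=\delta+i\tau$,*
$$\|\mathcal L_sG\|\le\tfrac12\|G\|+C\langle\tau\rangle\|G\|_\infty,\tag{9}$$
*so $1-\mathcal L_s$ is Fredholm of index $0$. The kernel of $1-\mathcal L_\delta$ is spanned by a function $h>0$ with $\mu(h)=1$.*

*Proof.* Suppose that $\varphi$ is Lipschitz and $|\gamma'|\le k$ wherever $\varphi\neq0$. Then
$$\operatorname{Lip}\big(\varphi\cdot(G\circ\gamma)\big)\le k\|\varphi\|_\infty\operatorname{Lip}(G)+\operatorname{Lip}(\varphi)\|G\|_\infty .$$
Indeed, if $\varphi$ is nonzero at both points being compared, use (1). Otherwise the last term alone suffices.

Apply this to $\varphi=|\gamma'|^s\,(v_\gamma\circ\gamma)$ with $k=k_\gamma$, and to $\varphi=\eta\nu_\gamma|\gamma'|^s$ with $k=e^{|\gamma|}$. After summation the coefficient of $\operatorname{Lip}(G)$ is at most $\frac14+\frac14$. This proves (9).

The operator $1-\mathcal L_\delta$ is not onto, since $\mu$ annihilates its range. So it has a nonzero kernel. Let $G\neq0$ lie in the kernel. Then $|G|\le\mathcal L_\delta|G|$. The two sides are continuous and have the same $\mu$-integral, so they are equal.

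All weights are positive. Hence, if $|G|$ vanished at a point, it would vanish on the orbit of that point, which is dense. So nonzero elements of the kernel have no zeros. The kernel is therefore one-dimensional, and it is spanned by $|G|$. ∎

## 4. Inverting $1-\mathcal L_s$

The next lemma gives two group elements that send a given point to almost the same place, while their derivatives differ by a much larger amount.

**Lemma 2.** *There are constants $C,J,r_*>0$ with the following property. For every $\xi\in\Lambda$ and $0<r_0\le r_*$ there are $r\in[r_0^J,r_0]$ and $\gamma_1,\gamma_2\in\Gamma$ such that*
$$e^{|\gamma_j|}\le r^{-J},\qquad|\gamma_1\xi-\gamma_2\xi|\le Cr^2,\qquad \frac r2\le\log\frac{|\gamma_1'(\xi)|}{|\gamma_2'(\xi)|}\le4r .$$

*Proof.* Fix a loxodromic $a\in\Gamma$. Choose a Möbius coordinate $y\in\mathbb R^n\cup\{\infty\}$ on $S^n$ in which $ay=qRy$, with $0<q<1$ and $R$ orthogonal. The round metric is $e^{\phi(y)}|dy|$ with $\phi$ smooth on $\mathbb R^n$.

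The orbit of $\infty\in\Lambda$ is infinite, so we can fix $b\in\Gamma$ with $p:=b^{-1}\infty\notin\{0,\infty\}$. Rescale the coordinate so that $|p|=1$. The map $b$ is bounded on $\{|y|\le\frac12\}$, and its conformal factor for the metric $|dy|$ is $c_b|y-p|^{-2}$ for some $c_b>0$.

Since $p\in\Lambda$, orbits are dense, and $\Lambda$ is compact, there is $\beta$ in a fixed finite subset of $\Gamma$ such that $y:=\beta\xi$ satisfies $|y-p|<\frac14$.

Let $m_0$ be the least positive integer with $q^{m_0}\le r_0$. For some $J_0=J_0(n)$, two of the unit vectors $R^{jm_0}p$, $0\le j\le J_0$, are less than $\frac14$ apart. So there is $m\in[m_0,J_0m_0]$ with $|R^mp-p|<\frac14$. It follows that $|R^my-p|<\frac12$, and therefore
$$\tfrac12<p\cdot R^my<\tfrac32 .$$

Put
$$r=q^m,\qquad \gamma_1=a^{3m}\,b\,a^{m}\beta,\qquad\gamma_2=a^{2m}\,b\,a^{2m}\beta .$$
Then $(qr_0)^{J_0}\le r\le r_0$ and $|\gamma_j|\le4m|a|+C$. This gives the two bounds involving $J$, if $J$ is large and $r_*$ is small.

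In our coordinate, both $\gamma_1\xi$ and $\gamma_2\xi$ are $O(r^2)$. This gives the distance bound.

Finally, each word contains $a$ exactly $4m$ times, so the chain rule gives
$$\log\frac{|\gamma_1'(\xi)|}{|\gamma_2'(\xi)|}=\log\frac{|a^{2m}y-p|^2}{|a^my-p|^2}+\phi(\gamma_1\xi)-\phi(\gamma_2\xi)=2r\,p\cdot R^my+O(r^2).$$
This lies in $[r/2,4r]$ if $r_*$ is small. ∎

**Lemma 3.** *There are $C,A_0$ such that for $s=\delta+i\tau$ with $\tau\ne0$, the operator $1-\mathcal L_s$ is invertible and*
$$\|(1-\mathcal L_s)^{-1}\|\le C\omega^{-A_0},\qquad\omega:=\min(|\tau|,|\tau|^{-1}).$$

*Proof.* The index is $0$, so it suffices to prove $\|G\|\le C\omega^{-A_0}\|(1-\mathcal L_s)G\|$ for $G\ne0$. Write $G=gh$. After multiplying by a constant, we may assume $g(\xi)=\|g\|_\infty=1$ for some $\xi\in\Lambda$.

Let $\epsilon=\|(1-\mathcal L_s)G\|$. By (9), $\|G\|\le2\epsilon+C\langle\tau\rangle$. It therefore suffices to bound $\epsilon$ below by a constant times a power of $\omega$. We may assume $\epsilon\le1$, and then $\operatorname{Lip}(g)\le C\langle\tau\rangle$.

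Put
$$m_\gamma=|\gamma'(\xi)|^\delta(w_\gamma h)(\gamma\xi),\qquad z_\gamma=|\gamma'(\xi)|^{i\tau}g(\gamma\xi).$$
Then $|z_\gamma|\le1$, and $m_\gamma\ge ce^{-2B|\gamma|}$ with $B=(3n+4)/2$. Also $\sum_\gamma m_\gamma=h(\xi)=G(\xi)$. Since $|1-z|^2\le2\operatorname{Re}(1-z)$ for $|z|\le1$,
$$\sum_\gamma m_\gamma|1-z_\gamma|^2\le2\operatorname{Re}\sum_\gamma m_\gamma(1-z_\gamma)=2\operatorname{Re}\,(G-\mathcal L_sG)(\xi)\le2\epsilon .$$
Hence, for every $\gamma\in\Gamma$,
$$\big|g(\gamma\xi)-|\gamma'(\xi)|^{-i\tau}\big|\le C\sqrt\epsilon\,e^{B|\gamma|}.\tag{10}$$

Apply Lemma 2 with $r_0=c_0\omega$, where $c_0\le\min(r_*,\frac12)$ is a small constant. Let $\theta\in[r/2,4r]$ be the logarithm in that lemma. Then $|\tau\theta|\le2<\pi$. By (10) for $\gamma_1$ and $\gamma_2$, and the Lipschitz bound on $g$,
$$\frac{|\tau|r}{\pi}\le|e^{i\tau\theta}-1|\le C\sqrt\epsilon\,r^{-BJ}+C\langle\tau\rangle r^2 .$$
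Here $C$ does not depend on $c_0$, and $\langle\tau\rangle r\le2c_0|\tau|$. So for small $c_0$ the last term is at most half of the left side. We obtain
$$\sqrt\epsilon\ge c|\tau|r^{BJ+1}\ge c\,\omega^{1+J(BJ+1)}.\qquad∎$$

**Proposition 4.** *There are $A>0$ and $0<c_1\le\frac14\min(\delta,1)$ such that $(1-\mathcal L_s)^{-1}$ is meromorphic in*
$$U=\{s:\ |\sigma-\delta|<2c_1\langle\tau\rangle^{-A}\},$$
*with norm at most $C\langle\tau\rangle^A(1+|s-\delta|^{-1})$. Its only pole is a simple pole at $\delta$. The residue is a multiple of the projection $\Pi G=\mu(G)h$.*

*Proof.* Since $(1-\mathcal L_\delta)\Pi=0$, the family
$$M_s=(1-\mathcal L_s)\Big(1-\Pi+\frac{\Pi}{s-\delta}\Big)$$
is holomorphic at $\delta$. Its value there is $M_\delta=1-\mathcal L_\delta-\mathcal L'_\delta\Pi$, where the prime denotes $\partial_s$. This operator is Fredholm of index $0$.

We have $-\mathcal L'_\delta h=\sum_\gamma K_\gamma^\delta\big(w_\gamma h\log|(\gamma^{-1})'|\big)$. So (4) and (7) give
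$$\mu(M_\delta G)=\lambda\,\mu(G),\qquad\lambda:=\mu(\ell h)>0 .$$
If $M_\delta G=0$, then $\mu(G)=0$, hence $\mathcal L_\delta G=G$, and hence $G=0$ by Lemma 1. Thus $M_s$ is invertible near $\delta$, and there
$$(1-\mathcal L_s)^{-1}=\Big(1-\Pi+\frac\Pi{s-\delta}\Big)M_s^{-1}.$$
The residue is $\Pi M_\delta^{-1}=\Pi/\lambda$.

This proves the claim in a disc $|s-\delta|<2\tau_0$. For $|\tau|\ge\tau_0$, use Lemma 3, (8) and a Neumann series about $\delta+i\tau$, with $A=A_0+1$ and $c_1$ small. ∎

## 5. Poincaré series

For $x\in\mathbb B$ and $\sigma>\delta$, define a bounded linear functional on $\operatorname{Lip}(\overline{\mathbb B})$ by
$$\Theta_{s,x}(F)=\sum_{\gamma\in\Gamma}\rho(\gamma x)^sF(\gamma x).$$
We also use the function
$$Q(z,y)=\rho(z)+\frac{|z-y|^2}{1-|y|^2},$$
which is smooth and positive on $\overline{\mathbb B}\times\mathbb B$. It satisfies
$$Q(z,y)=\rho(z)\cosh d(z,y)\quad(z\in\mathbb B),\qquad Q(\xi,y)=\mathcal P(y,\xi)^{-1}\quad(\xi\in S^n).\tag{11}$$

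**Proposition 5.** *The family $\Theta_{s,x}$ continues meromorphically to $\{\sigma>\delta-2c_1\langle\tau\rangle^{-A}\}$. There, uniformly for $x$ in compact sets,*
$$|\Theta_{s,x}(F)|\le C\langle\tau\rangle^{A+1}\big(1+|s-\delta|^{-1}\big)\|F\|.\tag{12}$$
*The only pole is a simple pole at $\delta$, and*
$$\operatorname{Res}_{s=\delta}\Theta_{s,x}(F)=\kappa\,u_\delta(x)\,\mu(F)$$
*for a constant $\kappa>0$.*

*Proof.* For $s\in U\setminus\{\delta\}$ put
$$G_s=(1-\mathcal L_s)^{-1}(F|_\Lambda),\qquad H_s=F-\sum_{\alpha\in\Gamma}(1-K^s_\alpha)E(w_\alpha G_s).$$
By (2) and Proposition 4, the sum converges in $\operatorname{Lip}(\overline{\mathbb B})$ and the map $F\mapsto H_s$ is meromorphic in $s$. Moreover $\|H_s\|$ is bounded by the right side of (12).

On $\Lambda$ we have $H_s=F-(1-\mathcal L_s)G_s=0$. Hence (3) gives
$$|\rho(\gamma x)^sH_s(\gamma x)|\le Ce^{-(\sigma+1)|\gamma|}\|H_s\| .$$
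In $U$ we have $\sigma+1>\delta+\frac12$. So the series $\sum_\gamma\rho(\gamma x)^sH_s(\gamma x)$ converges, is meromorphic in $U$, and obeys the bound in (12).

For $\sigma>\delta$, the first identity in (1) gives $\Theta_{s,x}\circ K_\alpha^s=\Theta_{s,x}$. Therefore $\Theta_{s,x}(F)=\Theta_{s,x}(H_s)$, and the series above is the required continuation.

To the right of $U$, use $|\Theta_{s,x}(F)|\le\|F\|_\infty\Theta_{\sigma_1,x}(1)$ with $\sigma_1=\delta+c_1\langle\tau\rangle^{-A}$. The real point $\sigma_1$ lies in $U$, so $\Theta_{\sigma_1,x}(1)\le C\langle\tau\rangle^A$. This completes the proof of (12).

By Proposition 4, the only possible pole is a simple pole at $\delta$, with residue of the form $\kappa(x)\mu(F)$. By (11),
$$\Theta_{s,x}\big(Q(\cdot,y)^{-s}\big)=\sum_\gamma(\cosh d(\gamma x,y))^{-s},$$
and this function has residue $\kappa(x)u_\delta(y)$. It is symmetric in $x$ and $y$, and $u_\delta(0)=1$. Hence $\kappa(x)=\kappa(0)u_\delta(x)$. Finally, Landau's theorem applied to $\sum_\gamma\rho(\gamma0)^s$ shows that $\kappa:=\kappa(0)>0$. ∎

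## 6. Proof of the theorem

Let $S(t)f_1$ denote the solution on $X$ with data $(0,f_1)$. By a partition of unity, the lift of $f_1$ to $\mathbb B$ equals $\sum_\gamma f\circ\gamma$ for some $f\in C_c^\infty(\mathbb B)$. Finite propagation speed and uniqueness give
$$S(t)f_1(x)=\sum_\gamma W_f(t,\gamma x).$$
Let $x$ range over a compact subset of $\mathbb B$, and put $T=\cosh t$. Choose a smooth function $\psi$ that vanishes near $\operatorname{supp}f$ and satisfies $1-\psi\in C_c^\infty(\mathbb B)$.

**The near terms.** Only a fixed finite set of $\gamma$ contributes to $\sum_\gamma(1-\psi(\gamma x))W_f(t,\gamma x)$. For large $t$, the kernel in (5) is smooth on $\operatorname{supp}f$ for these terms. Differentiating under the integral shows that they and their $t$-derivatives are $O(e^{-nt/2})$. Since $\delta>0$, they belong to the remainder.

**The far terms.** Define an entire family in $\operatorname{Lip}(\overline{\mathbb B})$ by
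$$F_s(z)=\psi(z)\int_{\mathbb B}Q(z,y)^{-s}f(y)\,dy .$$
By (11), the hyperbolic gradient of $y\mapsto\log Q(z,y)$ has length $\tanh d(z,y)$, or length $1$ if $z\in S^n$. So it does not vanish on the compact set $\operatorname{supp}\psi\times\operatorname{supp}f\subset\overline{\mathbb B}\times\mathbb B$. Repeated integration by parts in $y$, applied to $F_s$ and to $\nabla_zF_s$, gives
$$\|F_s\|\le C_M\langle\tau\rangle^{-M}\qquad\text{for all }M,\quad0\le\sigma\le n+1.\tag{13}$$

Mellin inversion of the Beta integral gives, for $Y>0$, the absolutely convergent formula
$$\frac{(T-Y)_+^{n/2}}{\Gamma(\frac n2+1)}=\frac1{2\pi i}\int_{\sigma=n+1}\frac{\Gamma(s)}{\Gamma(s+\frac n2+1)}\,T^{s+\frac n2}\,Y^{-s}\,ds .$$
Insert this in (5) with $Y=\cosh d(z,y)=Q(z,y)/\rho(z)$, and multiply by $\psi(z)$. Then integrate in $y$, differentiate $n$ times in $T$, and sum over $z=\gamma x$. These steps are justified by (13), since the Gamma quotients grow at most polynomially. The result is the exact identity
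$$\sum_\gamma\psi(\gamma x)W_f(t,\gamma x)=\frac{c_n}{2\pi i}\int_{\sigma=n+1}\frac{\Gamma(s)}{\Gamma(s-\frac n2+1)}\,T^{s-\frac n2}\,\Theta_{s,x}(F_s)\,ds.\tag{14}$$

By (12) and (13), we may move the contour to the curve $\sigma=\delta-c_1\langle\tau\rangle^{-A}$. This curve lies in $\{\sigma>0\}$, so the only possible pole crossed is $s=\delta$. By (11),
$$\mu(F_\delta)=\int_{\mathbb B}u_\delta f\,dy=\langle u_\delta,f_1\rangle.$$
Hence the residue contributes
$$\frac{c_n\kappa\,\Gamma(\delta)}{\Gamma(\delta-\frac n2+1)}\,T^{\delta-\frac n2}\,\langle u_\delta,f_1\rangle\,u_\delta(x).$$

On the new contour, for large $t$,
$$|T^{s-\delta}|=\exp\big(-c_1\langle\tau\rangle^{-A}\log T\big)\le C_N\langle\tau\rangle^{AN}t^{-N}.$$
The decay (13) absorbs every power of $\langle\tau\rangle$, so the remaining integral is $O(T^{\delta-n/2}t^{-N})$. The same bound holds for its $t$-derivative, since $\partial_t$ multiplies the integrand by $(s-\frac n2)\tanh t$.

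**Conclusion.** Put
$$A_X=2^{\frac n2-\delta}c_n\kappa\,\Gamma(\delta)>0 .$$
Since $T=\frac12e^t(1+e^{-2t})$, we have shown for $j=0,1$ that
$$\partial_t^jS(t)f_1(x)=\frac{A_X\,(\delta-\frac n2)^j}{\Gamma(\delta-\frac n2+1)}\,e^{(\delta-\frac n2)t}\,\langle u_\delta,f_1\rangle\,u_\delta(x)+O\big(e^{(\delta-\frac n2)t}t^{-N}\big).$$
The same holds with $f_0$ in place of $f_1$. The theorem follows from $u(t)=\partial_tS(t)f_0+S(t)f_1$. ∎

The exceptional values $\delta\in\frac n2-\{1,2,\dots\}$ need no separate treatment. For them, a zero of $1/\Gamma(s-\frac n2+1)$ cancels the pole in (14), and the leading term vanishes.
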